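\documentclass[11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\finfield}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\vspace{2mm}\emph{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
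\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGO}{PGO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Type and field of metric ultraproducts]{Metric ultraproducts of finite classical groups determine their type and their field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a simple metric ultraproduct of finite classical groups of unbounded dimension determines, as an abstract group, the Lie type and the ultraproduct of the underlying fields. The field sizes are arbitrary. Only the symplectic and orthogonal types in characteristic two must be identified, since they give the same groups. This answers a question of Thom and Wilson, and settles the case of symplectic versus orthogonal groups in odd characteristic left open by Schneider. The group also determines the dimensions asymptotically up to powers of $r^2$, for every prime $r$ other than the characteristic. Hence each type and each sequence of fields gives rise to continuum many non-isomorphic groups, with no set-theoretic hypothesis.
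\end{abstract}

\maketitle

\section{Introduction}

Thom and Wilson \cite[Theorem~2.2]{TW} showed that a metric ultraproduct of finite simple classical groups of unbounded rank is not a metric ultraproduct of alternating groups, and that it determines the limit of the characteristics. They asked whether classical groups of different types can have isomorphic metric ultraproducts. For fields of bounded size, Schneider \cite[Theorem~1]{Sch} recovered the field size and the type, except that symplectic groups were not separated from orthogonal groups. He also distinguished bounded from unbounded field sizes. Two problems remained: whether $\PSp_{\calU_1}(q)\cong\PGO_{\calU_2}(q)$ is possible for odd $q$, and what can be recovered when the fields grow. In this article we solve both.

We also show that the dimensions matter. Results of this kind were obtained for symmetric groups by Alekseev and Thom \cite{AT1}, and for complex matrix algebras with the trace norm by Alekseev and Thom \cite{AT2} and by Ando and Goldbring \cite{AG}. For general linear groups with the rank metric, Arzhantseva and P\u aunescu \cite[Section~10]{AP} found many non-isomorphic ultraproducts under the assumption that the continuum hypothesis fails.

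\vspace{3mm}

Our notation is close to that of \cite{Sch}. Fix a type $X\in\{\GL,\Sp,\GO,\GU\}$, an ultrafilter $\calU$ on a set $I$, and prime powers $q_i$ ($i\in I$). Put $k_i\coloneqq\finfield_{q_i^2}$ if $X=\GU$ and $k_i\coloneqq\finfield_{q_i}$ otherwise. A \emph{space of type $X$} is a finite-dimensional $k_i$-vector space $V$ with, respectively, no form or a non-degenerate alternating, quadratic, or hermitian form. Its full isometry group is denoted by $H(V)$. Let $V_i$ be spaces of type $X$ of dimensions $n_i\to_\calU\infty$, and give $H_i\coloneqq H(V_i)$ the norm $\ell_{\rk}(g)\coloneqq\rk(1-g)/n_i$. The \emph{metric ultraproduct} of the $H_i$ is
$$
G\coloneqq\prod_{i\in I}H_i\Big/\{(g_i)_{i\in I}\mid\lim\nolimits_\calU\ell_{\rk}(g_i)=0\}.
$$
Let $Z$ be its center. The group $\ol G\coloneqq G/Z$, with the quotient norm $\ell_{\rm pr}$, is simple. It is the metric ultraproduct of the corresponding finite simple groups. Finally, let
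$$
K\coloneqq\prod\nolimits_\calU\finfield_{q_i}\qquad\text{and}\qquad\nu_r(G)\coloneqq\lim\nolimits_\calU(\log_r n_i+2\ints)\in\reals/2\ints
$$
for a prime $r$. The field $K$ is an algebraic ultraproduct. It is $\finfield_q$ if $\lim_\calU q_i=q<\infty$, and pseudofinite otherwise.

\begin{theorem}\label{thm:main}
For $j=1,2$ let $G_j$ be a group as above, of type $X_j$ and with field $K_j$. The index sets, ultrafilters, and field sizes are arbitrary. If $\ol G_1\cong\ol G_2$ as abstract groups, then:
\begin{enumerate}[(i)]
\item $K_1\cong K_2$;
\item $X_1=X_2$, unless $\chr K_1=2$ and $\{X_1,X_2\}=\{\Sp,\GO\}$;
\item $\nu_r(G_1)=\nu_r(G_2)$ for every prime $r\neq\chr K_1$.
\end{enumerate}
\end{theorem}

Part (ii) is optimal, because in characteristic two the types $\Sp$ and $\GO$ always give the same group (Remark~\ref{rmk:char2}). Part (iii) shows that the type and the field never suffice to determine the group.

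\begin{corollary}\label{cor:many}
Fix $X$, $\calU$, $(q_i)_{i\in I}$, and positive integers $m_i\to_\calU\infty$. The groups $\ol G$ with dimensions $n_i=2\lceil\lambda m_i\rceil$, for real $\lambda>0$, are pairwise non-isomorphic.
\end{corollary}

The proof starts from double centralizers, as in \cite{Sch}. We apply them to a finite metacyclic group in place of a single element. This produces a classical group of bounded rank over $K$ and proves (i) (Section~\ref{sec:field}). For the rest we use Heisenberg groups whose size grows with $n_i$. By means of the monotone expanders of Bourgain and Yehudayoff \cite{BY}, we show that an isomorphism turns their standard representations into uniformly approximate representations (Sections~\ref{sec:internal} and~\ref{sec:distinction}). These are close to true representations by a stability theorem whose constant does not depend on the size of the group (Section~\ref{sec:stability}). The kind of the form and the dimension can then be read off. The plan of combining expansion with uniform stability is taken from \cite{AT1,AT2}. The tools used there belong to the Hamming and Hilbert--Schmidt metrics, and most of our work consists in finding substitutes for the rank metric.

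\section{Almost invariant subspaces and centralizers in $G$}

We often drop the index $i$. Statements about the coordinates are meant for $\calU$-almost all $i$, and $o(\cdot)$ and $\sim$ refer to limits along $\calU$. Maps act on the left. For $S\le G$, we write $\ol S$ for the image in $\ol G$, $[S,S]$ for the derived group, and $\C(S)$ for the centralizer.

\begin{remark}\label{rmk:char2}
Let $q$ be even, let $Q$ be a quadratic form with non-degenerate polar form, and let $g\in\Sp_n(q)$ preserve the polar form. The map $v\mapsto Q(gv)-Q(v)$ is semilinear, so it vanishes on a hyperplane. By Witt's lemma, $g$ agrees on this hyperplane with an isometry of $Q$. Thus the groups $\GO^\pm_{n_i}(q_i)\le\Sp_{n_i}(q_i)$ have the same metric ultraproduct. From now on, type $\GO$ means that the $q_i$ are odd, and we use the associated symmetric bilinear forms.
\end{remark}

For subspaces $U,U'$ put $\delta(U,U')\coloneqq\dim((U+U')/(U\cap U'))$. This is a metric. The next lemma is of a known kind, see \cite{Wag,KP,PR}. We include the short proof of the form that we need.

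\begin{lemma}\label{lem:median}
Let a finite group $\Gamma$ act linearly on finite-dimensional spaces $V$ and $V'$ over any field.
\begin{enumerate}[(i)]
\item If $U\le V$ and $\delta(U,gU)\le s$ for all $g\in\Gamma$, then there is an invariant subspace $Y$ with $\delta(U,Y)\le s$.
\item If $V,V'$ are semisimple and $x\in\Hom(V,V')$ has $\rk(gx-xg)\le s$ for all $g\in\Gamma$, then there is an equivariant $x'$ with $\rk(x-x')\le2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\delta(Y,U)=2\dim(Y+U)-\dim Y-\dim U$. Hence $\mu(Y)\coloneqq\sum_g\delta(Y,gU)$ is \emph{submodular}, that is, $\mu(Y+Y')+\mu(Y\cap Y')\le\mu(Y)+\mu(Y')$. So its minimizers are closed under sums, and the largest minimizer $Y$ is invariant. Now $\card\Gamma\delta(Y,U)=\mu(Y)\le\mu(U)\le\card\Gamma s$.

(ii): By (i), the graph $U\le V\oplus V'$ of $x$ is within $2s$ of an invariant subspace $Y$. An invariant complement of $Y\cap V'$ in $Y$ is the graph of an equivariant map on some $D\le V$. Extend this map by zero on an invariant complement of $D$ to get $x'$. Its graph $U'$ satisfies $\delta(U',Y)\le\dim(Y\cap V')+\codim D\le\delta(U,Y)$. Thus $2\rk(x-x')=\delta(U,U')\le4s$.
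\end{proof}

\step{The ring $R$.} Let $R$ be the quotient of $\prod_i\End(V_i)$ by the ideal of sequences of rank $o(n_i)$, and put $\norm x\coloneqq\lim_\calU\rk(x_i)/n_i$. This is an algebra over $k\coloneqq\prod_\calU k_i$. If $X=\GL$, then $G=R^\times$, and all conditions below that involve forms are to be ignored. Otherwise, taking adjoints gives an involution $*$ of $R$, and
$$
G=\{x\in R\mid x^*x=1\}.
$$
Indeed, $x_i$ is an injective isometry on $\ker(x_i^*x_i-1)$, and Witt's lemma applies. In particular, changing the spaces in $o(n)$ dimensions and the forms by rank $o(n)$ affects neither $(R,*)$ nor $G$.

\begin{corollary}\label{cor:commutant}
Let $\Gamma_i\le\GL(V_i)$ act semisimply. An element $x\in R$ which commutes with the image of $\prod_i\Gamma_i$ has a representative $(x_i)$ with $x_i$ commuting with $\Gamma_i$.
\end{corollary}

\begin{proof}
Choosing a worst element in each $\Gamma_i$ shows that $\max_{g\in\Gamma_i}\rk(gx_i-x_ig)=o(n_i)$ for any representative. Apply Lemma~\ref{lem:median}(ii).
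\end{proof}

So $Z$ consists of the scalars in $G$. Every element of $H_i$ is within bounded rank of the quasisimple group $[H_i,H_i]$, and in a finite quasisimple group each element is a product of two commutators \cite{LOST}. Hence $G$ is perfect, and so quasisimple. We will use repeatedly that an element which centralizes a perfect subgroup modulo $Z$ centralizes it.

By Liebeck and Shalev \cite{LS} (see also \cite{ST}), there is a constant $C$ such that, for $1\neq g\in\ol G$, each element of $\ol G$ is a product of at most $C/\ell_{\rm pr}(g)$ conjugates of $g$. There are elements of norm at least $1/2$, so any isomorphism $\theta\colon\ol G_1\to\ol G_2$ satisfies $\ell_{\rm pr}(g)\le2C\ell_{\rm pr}(\theta g)$. By symmetry, \emph{$\theta$ is bi-Lipschitz}.

\step{Corner subgroups.} A \emph{projection} is an element $e=e^2=e^*$ of $R$. Write $e\le e_0$ if $ee_0=e_0e=e$. Each projection is represented by orthogonal projections onto non-degenerate subspaces: lift it to idempotents and discard the radicals of their images, which have dimension $o(n)$. By Witt's lemma and the classification of forms over finite fields, projections with equal $\norm e$ are conjugate under $G$. The \emph{corner subgroup} of $e$ is
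$$
G_e\coloneqq G\cap(1-e+eRe).
$$

\begin{lemma}\label{lem:tensor}
Let $e\neq0$ be a projection and $\calA\cong\M_d(k)$ a $*$-invariant $k$-subalgebra of $R$ with unit $e$. Let $G_\calA$ be the centralizer of $\calA$ in $G_e$, and put $U_\calA\coloneqq G\cap(1-e+\calA)$.
\begin{enumerate}[(i)]
\item If $X=\GL$, then $U_\calA\cong\GL_d(k)$. Otherwise $U_\calA$ is the isometry group of a non-degenerate form $f^0$ on $k^d$, which is hermitian if $X=\GU$ and symmetric or skew-symmetric if $X\in\{\Sp,\GO\}$.
\item $G_\calA$ is a metric ultraproduct of classical groups of unbounded dimension, so it is quasisimple. If $d=1$, then $G_\calA=G_e$ has type $X$.
\item The commutant of $G_\calA$ in $R$ is $\calA\oplus(1-e)R(1-e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the usual description of the involutions of $\M_d(k)$. Lifting matrix units, write $V_i=V_i'\oplus(k_i^d\otimes W_i)$, where $e$ projects onto the second summand and $\calA$ acts on $k_i^d$. As $e=e^*$, the summands are orthogonal up to rank $o(n)$. Let $J$ be the Gram matrix on the second summand and $J^0$ that of $f^0$. Both $J$ and $J^0\otimes1$ induce $*$ on $\calA$. So $(J^0\otimes1)^{-1}J$ commutes with $\calA$, and $J=J^0\otimes J^1$ up to rank $o(n)$.

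The form $f^1$ on $W_i$ given by $J^1$ is non-degenerate and hermitian, symmetric, or skew-symmetric up to rank $o(n)$. It has these properties exactly after three restrictions, each of codimension $o(n)$. First pass to the kernel of the defect of symmetry. Next, in the bilinear case in characteristic two, pass to the subspace $\{v\mid f^1(v,v)=0\}$. Finally pass to a complement of the radical. Move the discarded dimensions into $V_i'$.

Now $G_\calA$ is the metric ultraproduct of the groups $1\oplus(1\otimes H(W_i))$, which gives (ii). Since $W_i$ is a non-trivial absolutely irreducible $H(W_i)$-module, Corollary~\ref{cor:commutant} gives (iii).
\end{proof}

\section{Recovering the field and the corner subgroups}\label{sec:field}

In this section, we compute a double centralizer of a finite subgroup of $\ol G$ and draw two consequences. Fix a prime $r\geq11$ different from $\chr K$. Put $d\coloneqq r-1$, let $\gamma$ be a primitive root modulo $r$, and let
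$$
\Phi=\langle\ol a,\ol b\mid\ol a^r=\ol b^d=1,\ \ol b\ol a\ol b^{-1}=\ol a^\gamma\rangle\cong\finfield_r\rtimes\finfield_r^\times
$$
be any subgroup of $\ol G$ of this isomorphism type. Put $C\coloneqq\C(\Phi)$, and let $N(\Phi)$ be the normal closure of $\ol a$ in $\C([C,C])$. This definition refers only to the abstract group $\ol G$.

Choose a lift $b\in G$ of $\ol b$. The preimage of $\langle\ol a\rangle$ is abelian. Its endomorphism $x\mapsto bxb^{-1}x^{-1}$ has kernel $Z$, and its image is a $b$-invariant complement of $Z$. So $\ol a$ has a lift $a$ with $a^r=1$ and $bab^{-1}=a^\gamma$. Also $b^d\in Z$. Define
$$
e\coloneqq1-\tfrac1r(1+a+\cdots+a^{r-1}),\qquad\calA\coloneqq e\,k[a,b].
$$
Then $e$ is a non-zero projection commuting with $a$ and $b$, and $\calA$ is $*$-invariant. The algebra $\calA$ is a quotient of a cyclic crossed product of the Galois $k$-algebra $k[t]/(1+t+\cdots+t^d)$ with its Galois group $\finfield_r^\times$. Hence it is central simple of degree $d$. By the theorems of Wedderburn and \L o\'s, $\calA\cong\M_d(k)$. So Lemma~\ref{lem:tensor} applies.

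\begin{lemma}\label{lem:double}
The group $N(\Phi)$ is the image of $[U_\calA,U_\calA]$. The latter is $\SL_d(K)$ if $X=\GL$, is $\SU_d(k/K)$ if $X=\GU$, and is $\Sp_d(K)$ or $\Omega^\pm_d(K)$ otherwise. Moreover, $\C(N(\Phi))=\ol G_{1-e}\ol G_\calA$.
\end{lemma}

\begin{proof}
Note that $a\in U_\calA$ has no non-zero fixed vector on $k^d$. If $f^0$ is bilinear and $\chr K=2$, then $v\mapsto f^0(v,v)$ is additive and $a$-invariant, so it vanishes on $(1-a)k^d=k^d$. Thus $f^0$ is alternating in this case. By \L o\'s's theorem, forms over $k$ are classified as over finite fields. So $[U_\calA,U_\calA]$ is one of the listed groups. It is quasisimple and absolutely irreducible on $k^d$. It contains $a$ as a non-central element, because $1-e+be\in U_\calA$ conjugates $a$ to $a^\gamma$.

Let $D\le G$ be the preimage of $\C([C,C])$. The perfect group $\ol G_\calA$ lies in $[C,C]$, so $D\le G_{1-e}\times U_\calA$ by Lemma~\ref{lem:tensor}(iii). On the other hand, conjugation by $C$ multiplies $a$ and $b$ by scalars, which defines a homomorphism $C\to Z^2$. So $[C,C]$ fixes $a$ and $b$, and hence $U_\calA\le D$. Therefore the normal closure of $a$ in $D$ is its normal closure in $U_\calA$, namely $[U_\calA,U_\calA]$.

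Finally, an element centralizes $[U_\calA,U_\calA]$ if and only if it commutes with $e$ and $\calA$, since $e$ is a polynomial in $a$ and the action on $k^d$ is absolutely irreducible.
\end{proof}

For the rest of the section, fix an isomorphism $\theta\colon\ol G_1\to\ol G_2$, and take $r$ different from both characteristics. Every non-zero projection $e$ arises from some $\Phi$. Indeed, let $\finfield_r\rtimes\finfield_r^\times$ act by copies of its $d$-dimensional deleted permutation module on almost all of $eV$ if $X=\GL$. In the other cases, let it act in this way on an almost maximal totally isotropic subspace of $eV$, and dually on an opposite one.

\begin{corollary}\label{cor:field}
We have $K_1\cong K_2$, and $X_1=X_2$ or $\{X_1,X_2\}=\{\Sp,\GO\}$.
\end{corollary}

\begin{proof}
As $\theta N(\Phi)=N(\theta\Phi)$, two of the groups in Lemma~\ref{lem:double}, one over $K_1$ and one over $K_2$, have isomorphic simple quotients. If these are finite, the claim follows from the list of isomorphisms between finite classical groups \cite[Section~2.9]{KL}, as $d\geq10$.

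Otherwise we use \cite[Theorem~A]{BT}. It says that for absolutely simple adjoint groups $\mathbf G_j$ over infinite fields $K_j$, with $\mathbf G_1$ isotropic, a homomorphism $\mathbf G_1(K_1)^+\to\mathbf G_2(K_2)$ with Zariski dense image is given in a unique way by an embedding $K_1\to K_2$ followed by a special $K_2$-isogeny. Here $\mathbf G(K)^+$ is the subgroup generated by the unipotent radicals of the parabolic $K$-subgroups. Our simple groups are of this form. Applying the theorem to the isomorphism and its inverse shows that the embedding is onto. An isogeny preserves the $K$-rank and the property of having type $A$, and these separate the three cases of Lemma~\ref{lem:double}.
\end{proof}

\begin{lemma}\label{lem:corners}
There is a bijection $e\mapsto e'$ between the projections of $R_1$ and those of $R_2$ such that $\theta(\ol G_{1,e})=\ol G_{2,e'}$. It is an order isomorphism, and $(1-e)'=1-e'$ and $\norm{e'}=\norm e$.
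\end{lemma}

\begin{proof}
If $\ol G_e\le\ol G_{e_0}$, then $G_e\le G_{e_0}$ by perfectness. So $1-e_0$ annihilates $g-1$ on both sides for all $g\in G_e$, and Lemma~\ref{lem:tensor}(iii) gives $1-e_0\in(1-e)R(1-e)$. Thus $\ol G_e\le\ol G_{e_0}$ if and only if $e\le e_0$.

Let $e\neq0,1$ arise from $\Phi$. By Lemma~\ref{lem:double}, the group $\C(N(\Phi))$ has exactly two quasisimple normal subgroups, $\ol G_{1-e}$ and $\ol G_\calA$. For $e=1$ it would have only one. By Lemma~\ref{lem:tensor}(iii),
$$
\C(\ol G_{1-e})=\ol G_e\qquad\text{and}\qquad\C(\ol G_\calA)=\ol G_{1-e}\ol U_\calA.
$$
The first group is quasisimple and the second is not. So the projection $e'$ arising from $\theta\Phi$ satisfies $\theta(\ol G_{1,1-e})=\ol G_{2,1-e'}$ and $\theta(\ol G_{1,e})=\ol G_{2,e'}$. The same applies to $\theta^{-1}$. This proves everything except $\norm{e'}=\norm e$.

Given $l$, write $1=e_1+\cdots+e_l$ with pairwise orthogonal conjugate projections such that, for some $j$, we have $e_1,\dots,e_{j-1}\le e$ and $e_{j+1},\dots,e_l\le1-e$. The projections $e_1',\dots,e_l'$ are again conjugate and pairwise orthogonal, and no non-zero projection is orthogonal to all of them. So each has norm $1/l$. Hence $\norm e$ and $\norm{e'}$ both lie in $[(j-1)/l,j/l]$. Let $l\to\infty$.
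\end{proof}

\section{Stability of Heisenberg groups in the rank metric}\label{sec:stability}

This section does not involve ultraproducts. All spaces are finite-dimensional over a field $F$, and ranks are not normalized. For other results on uniform stability in the rank metric, see \cite{Bac}. We first show that a map is close to a representation as soon as some multiple of it is.

\begin{lemma}\label{lem:deamplify}
Let $\Gamma$ be a finite group whose order is invertible in $F$, and let $\phi\colon\Gamma\to\End(W)$ be a map. Assume that a representation $\rho$ on $W\otimes F^m$ satisfies $\rk(\rho(g)-\phi(g)\otimes1)\le sm$ for all $g$. Then there is a representation $\rho'$ on some $W\oplus F^l$ such that $l=O(s)$ and $\rk(\rho'(g)-\phi(g)\oplus1)=O(s)$ for all $g$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Put $V\coloneqq W\otimes F^m$ and $\calM\coloneqq\M_m(F)$. Write $x\approx y$ for $\rk(x-y)=O(sm)$. For $U,Y\le V$ put $\kappa(U,Y)\coloneqq\codim U+\dim Y$. In Steps~1--3 we assume that $F$ is infinite.

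\step{Step~1: A linear map from $\calM$ to the commutant of $\rho$.} Let $\mathbf b$ be the generic $m\times m$ matrix, over the field of rational functions in $m^2$ variables. It commutes with each $\rho(g)$ up to rank $2sm$. Lemma~\ref{lem:median}(ii) gives a rational matrix $x(\mathbf b)$ commuting with $\rho$ such that $\Delta(\mathbf b)\coloneqq x(\mathbf b)-1\otimes\mathbf b$ has rank $j\le4sm$. Choose $b_0\in\calM$ at which $x$ is defined and $\Delta$ has rank $j$. Let $\psi\colon\calM\to\End(V)$ be the derivative of $x$ at $b_0$. It is linear, and its values commute with $\rho$. Let $U_0$ and $Y_0$ be the kernel and the image of $\Delta(b_0)$. Differentiating the vanishing $(j+1)$-minors of $\Delta$ at $b_0$, we get
\begin{equation}\label{eq:compress}
(\psi(b)-1\otimes b)U_0\subseteq Y_0\quad\text{for all }b\in\calM,\qquad\kappa(U_0,Y_0)\le8sm.
\end{equation}
In particular, $\rk(\psi(b)-1\otimes b)\le8sm$.

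\step{Step~2: A module for both $\calM$ and $\Gamma$.} Define
$$
\Psi\colon\calM\otimes V\to\Hom(\calM,V),\qquad\Psi(b\otimes v)(a)\coloneqq\psi(ab)v.
$$
Let $\calM$ act on the source by left multiplication and on the target by $(bh)(a)=h(ab)$. Then $\Psi$ commutes with $\calM$ and with $\Gamma$. Let $M(U,Y)$ be the image of $\calM\otimes U$ in $\Hom(\calM,V/Y)$. This is an $\calM$-module, and
$$
\dim M(U,Y)=\dim\bigl(\Psi(\calM\otimes U)+\Hom(\calM,Y)\bigr)-m^2\dim Y.
$$
Hence $\mu(U,Y)\coloneqq\dim M(U,Y)+2\kappa(U,Y)$ is a $\Gamma$-invariant submodular function on pairs of subspaces, with componentwise sum and intersection. Its largest minimizer $(U,Y)$ is therefore $\Gamma$-invariant. So $M\coloneqq M(U,Y)$ carries commuting actions of $\calM$ and $\Gamma$. That is, $M=W'\otimes F^m$ for a representation $\rho'$ of $\Gamma$ on some $W'$.

By \eqref{eq:compress}, the map $\calM\otimes U_0\to M(U_0,Y_0)$ factors through $b\otimes v\mapsto(1\otimes b)v\in V$. Thus $\mu(U,Y)\le\mu(U_0,Y_0)\le\dim V+16sm$. Taking $a=b=1$ shows that $\dim M\geq\dim V-8sm-\kappa(U,Y)$. Together these give
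$$
\kappa(U,Y)\le24sm\qquad\text{and}\qquad\card{\dim M-\dim V}\le32sm.
$$

\step{Step~3: Comparison of $W$ and $W'$.} Extend the map $U\to M$, $v\mapsto\Psi(1\otimes v)$, to a $\Gamma$-equivariant map $\iota\colon V\to M$. Lift evaluation at $1$, which maps $M$ to $V/Y$, to a linear map $\pi\colon M\to V$. Then $\pi b\iota\approx\psi(b)\approx1\otimes b$ for all $b\in\calM$. In particular $\pi\iota\approx1$, and then $\iota\pi\approx1$ by the bound on $\dim M$. So $b\iota\approx\iota(1\otimes b)$ for all $b$.

The algebra $\calM$ is spanned by a finite group: take the signed permutation matrices, or $\GL_m(2)$ in characteristic two. Lemma~\ref{lem:median}(ii) for this group gives $\iota\approx u\otimes1$ with $u\in\Hom(W,W')$. Since $\iota$ is $\Gamma$-equivariant, $(u\phi(g)-\rho'(g)u)\otimes1\approx0$. Dividing by $m$, we see that $u\phi(g)-\rho'(g)u$ has rank $O(s)$, and that the kernel and the cokernel of $u$ have dimension $O(s)$. After adding a trivial summand of dimension $O(s)$ to $W'$ we can make $u$ injective. This proves the lemma for infinite $F$.

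\step{Step~4: Finite fields.} Apply the above over $F(t)$, and replace $\phi$ by $\phi\oplus1$. We obtain a representation $\rho'$ on $W\otimes F(t)$ within rank $s'=O(s)$ of $\phi$. Let $\calO\coloneqq F[t]_{(t)}$ and $L_*\coloneqq W\otimes\calO$. Measure distances of $\calO$-lattices by $\delta$, with dimensions over $F$. Choose a $\rho'$-invariant lattice $L$ with $\delta(L,L_*)$ minimal, and a basis $(v_j)$ of $L$ such that $(t^{\lambda_j}v_j)$ is a basis of $L_*$.

For $\epsilon\in\{0,1\}$ let $S_\epsilon$ be the image of $L\cap t^\epsilon L_*$ in $L/tL$. It is spanned by the $v_j$ with $\lambda_j\le-\epsilon$. The $\calO$-span of these $v_j$ meets $\ker(\rho'(g)-\phi(g))$ in a direct summand of corank at most $s'$. Since $\phi(g)L_*\subseteq L_*$, this summand is mapped into $L\cap t^\epsilon L_*$ by $\rho'(g)$. Hence $\delta(S_\epsilon,gS_\epsilon)\le2s'$. Let $L_\epsilon$ be $t^{-\epsilon}$ times the preimage of $S_\epsilon$ in $L$. By Lemma~\ref{lem:median}(i), $L_\epsilon$ is within $2s'$ of an invariant lattice. But
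\begin{align*}
\delta(L_0,L_*)&=\delta(L,L_*)-\card{\{j\mid\lambda_j>0\}},\\
\delta(L_1,L_*)&=\delta(L,L_*)-\card{\{j\mid\lambda_j<0\}}.
\end{align*}
By minimality, at most $4s'$ of the $\lambda_j$ are non-zero. Conjugating $\rho'$ by $v_j\mapsto t^{\lambda_j}v_j$ gives a representation which preserves $L_*$ and is within rank $9s'$ of $\phi$. Its reduction modulo $t$ is as required.
\end{proof}

Let $r$ be any prime different from $\chr F$. A \emph{Heisenberg $r$-group} is a finite group $E=PQ\langle z\rangle$, where $z$ is central of order $r$, the subgroups $P$ and $Q$ are elementary abelian $r$-groups, and the commutator is a perfect pairing $P\times Q\to\langle z\rangle$.

\begin{theorem}\label{thm:stability}
Let $E$ be a Heisenberg $r$-group, and let $\phi\colon E\to\GL(W)$ satisfy
$$
\rk(\phi(gh)-\phi(g)\phi(h))\le s\quad(g,h\in E),\qquad\rk\Bigl(\sum_{j=0}^{r-1}\phi(z)^j\Bigr)\le s.
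$$
Then there is a representation $\rho$ of $E$ on some $W\oplus F^l$ with $l\le C_rs$ and $\rk(\rho(g)-\phi(g)\oplus1)\le C_rs$ for all $g\in E$. Here $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
Implied constants may depend on $r$. Compress all $\phi(g)$ to the kernel of $\sum_j\phi(z)^j$, on which $\phi(z)^r=1$, and average them under conjugation by $\langle\phi(z)\rangle$. This changes them by rank $O(s)$. The kernel is a direct sum of fewer than $r$ vector spaces over fields $F(\zeta)$, on which $\phi(z)$ acts as a primitive $r$th root of unity $\zeta$. The new maps preserve the summands and are linear over these fields. So we may treat each summand separately, over its own field. After another change of rank $O(s)$, we may assume that $\zeta\in F$, that all $\phi(g)$ are invertible, and that $\phi(zg)=\zeta\phi(g)$.

We now use an approximate form of Fell's absorption principle. Let $\lambda$ be the regular representation of $A\coloneqq E/\langle z\rangle$, and put $m\coloneqq\card A$. The formula
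$$
\rho(g)(w\otimes\ol x)\coloneqq\phi(gx)\phi(x)^{-1}w\otimes\ol{gx}
$$
does not depend on the lift $x$ of $\ol x\in A$. It defines a representation on $W\otimes F[A]$ within rank $O(sm)$ of $\phi\otimes\lambda$. Now $\phi\otimes\lambda$ is conjugate to $\bigoplus_\chi\chi\phi$, where $\chi$ runs through the characters of $A$. For each $\chi$ there is $h\in E$ with $\phi(hgh^{-1})=\chi(g)\phi(g)$ for all $g$, because the commutator pairing on $A$ is non-degenerate. So $\chi\phi$ is within rank $O(s)$ of $\phi(h)\phi(\cdot)\phi(h)^{-1}$. Hence a conjugate of $\rho$ is within rank $O(sm)$ of $\phi\otimes1$, and Lemma~\ref{lem:deamplify} applies.
\end{proof}

\section{A cyclic subgroup which stays internal}\label{sec:internal}

A subset of a metric ultraproduct is \emph{internal} if it is the image of a product of non-empty subsets of the factors. In this section, we find a large subgroup whose image under every bi-Lipschitz isomorphism is internal. We need the following theorem of Bourgain and Yehudayoff \cite{BY}.

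\begin{quote}
There is $\varepsilon>0$ such that, for all large $N$, there is a family of boundedly many strictly increasing partial maps $\alpha$ of $\{0,\dots,N-1\}$ with $\card{\bigcup_\alpha\alpha(A)\setminus A}\geq\varepsilon\card A$ whenever $\card A\le N/2$.
\end{quote}

Close this family under inverses. Then $\sum_\alpha\card{\alpha(A)\setminus A}\geq\varepsilon\min\{\card A,N-\card A\}$ for all $A$. Also add the two \emph{halving maps} $2a\mapsto a$ and $2a+1\mapsto a+\lceil N/2\rceil$.

Fix a prime $r\neq\chr K$ and integers $N=N_i\to_\calU\infty$ prime to $r$. Let $\Omega\coloneqq\{0,\dots,N-1\}^2$ and $n\coloneqq N^2$. Identify $(a,b)\in\Omega$ with the integer $aN+b$, and call $a$ its \emph{row}. Let $\calS$ be the following countable family of strictly increasing partial maps of $\Omega$:
\begin{enumerate}[(a)]
\item the maps $(a,b)\mapsto(\alpha(a),b)$, for $\alpha$ as above;
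\item the restrictions of the \emph{shear} $(a,b)\mapsto(a,a+b\bmod N)$ to $\{a+b<N\}$ and to $\{a+b\geq N\}$;
\item the identity maps of the \emph{strips} $\{j/J\le b/N<(j+1)/J\}$, for fixed integers $0\le j<J$.
\end{enumerate}
Define permutations $t(a,b)\coloneqq(a,b+1\bmod N)$ and $\beta(a,b)\coloneqq(a,rb\bmod N)$. Then $\beta t\beta^{-1}=t^r$. A partial map acts on the basis $(v_\omega)$ of $k_i^\Omega$, as zero outside its domain. Let $R_0$ be the rank ultraproduct of the algebras $\End(k_i^\Omega)$, and let $\calE$ be the commutant of $\calS$ in $R_0$. For a sequence of integers $w=o(N)$ we have $t^w\in\calE$, and for each $\psi\in\calS$,
\begin{equation}\label{eq:shift}
\psi(\omega+w)=\psi(\omega)+w\quad\text{for all but $o(n)$ points }\omega\in\dom\psi.
\end{equation}

\begin{lemma}\label{lem:solutions}
If $0\neq x\in\calE$ and $\beta x\beta^{-1}=x^r$, then $x=\lambda t^w$ with $w=o(N)$, $\lambda\in k$, and $\lambda^{r-1}=1$.
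\end{lemma}

\begin{proof}
Call a sequence of sets $B\subseteq\Omega$ \emph{almost invariant} if $\card{\psi(B)\setminus B}=o(n)$ for each $\psi\in\calS$. Then
\begin{equation}\label{eq:ergodic}
\lim\nolimits_\calU\card B/n\in\{0,1\}.
\end{equation}
Indeed, by expansion for each fixed $b$, the set $B$ differs in $o(n)$ points from a set $\{0,\dots,N-1\}\times D$. The shear moves exactly $\card D(N-\card D)$ points out of the latter set.

We pass from matrices to sets by leading terms, as Dvir and Shpilka \cite{DS} did for dimension expanders. Let $\ld(v)$ be the largest point of the support of $v$, with $\ld(0)=-\infty$. A subspace $U$ has exactly $\dim U$ leading points. Let $x\in\calE$, and fix representing matrices, also called $x$. For a non-decreasing $\tau\colon\Omega\to\ints$, call $v\neq0$ a \emph{witness} if $\ld(xv)\le\tau(\ld v)$. Let $B(\tau)$ be the set of leading points of witnesses. Choose one witness for each point of $B(\tau)$, and let $U$ be their span. All non-zero vectors of $U$ are witnesses. This has two consequences.
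\begin{enumerate}[(A)]
\item The matrix $x'$ which equals $x$ on $U$ and kills $v_\omega$ for $\omega\notin B(\tau)$ has $\rk(x-x')\le n-\card{B(\tau)}$, and $\ld(x'v)\le\tau(\ld v)$ for all $v\neq0$.
\item Let $\psi\in\calS$. Intersecting $U$ with $\ker(x\psi-\psi x)$, we see that all but $o(n)$ points $\omega\in B(\tau)\cap\dom\psi$ have a witness $v$ with
$$
\ld(\psi v)=\psi(\omega),\qquad\ld(x\psi v)\le\max\{\psi(\omega')\mid\omega'\in\dom\psi,\ \omega'\le\tau(\omega)\}.
$$
The error term does not depend on $\tau$.
\end{enumerate}
For $\tau\equiv-1$, the set $B(\tau)$ consists of the leading points of $\ker x$, and it is almost invariant by (B). So $\calE$ is a division ring by \eqref{eq:ergodic}.

For a sequence of integers $w$, let $R_{\le w}\subseteq R_0$ consist of the classes of matrices $y$ with $\ld(yv)\le\ld(v)+w$ for all $v$. Then $R_{\le w}R_{\le w'}\subseteq R_{\le w+w'}$ and $1\notin R_{\le-1}$. Hence $t^w\in R_{\le w}\setminus R_{\le w-1}$ for $w=o(N)$.

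\step{Step~1: Each $x\in\calE$ lies in $R_{\le\lceil N/J\rceil}$ for every fixed $J$.} For $l\geq0$ let $B_l\coloneqq B(\tau_l)$, where $\tau_l(a,b)\coloneqq(a+l)N+N-1$. These sets increase with $l$, and $B_N=\Omega$. The domains of the two halving maps partition $\Omega$, and so do their ranges. By (B) they send $B_{2l+1}$ into $B_l$, up to $o(n)$ points. So, uniformly in $l$,
\begin{equation}\label{eq:halving}
\card{B_{2l+1}}\le\card{B_l}+o(n).
\end{equation}
Let $l=l_i$ be minimal with $\card{B_l}\geq n/2$, and suppose that $l\geq1$. For each fixed $j$, repeated use of \eqref{eq:halving} gives $\card{B_{2^jl}}\le\card{B_{\lfloor l/2\rfloor}}+o(n)$. Hence
$$
\card{B_l}\sim n/2\qquad\text{and}\qquad\card{B_{2^jl}\setminus B_l}=o(n).
$$
We claim that $B_l$ is almost invariant. The maps in (b) and (c) preserve rows, so for them this follows from (B). For $\psi$ as in (a), put $\hat\alpha(a)\coloneqq\max(\{0\}\cup\{\alpha(a')\mid a'\le a\})$. This function is non-decreasing with values in $[0,N)$, so
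$$
\sum_{a=0}^{N-1}\bigl(\hat\alpha(a+l)-\hat\alpha(a)\bigr)\le lN.
$$
Thus at most $2^{-j}N$ rows $a$ have $\hat\alpha(a+l)>\hat\alpha(a)+2^jl$. By (B), $\card{\psi(B_l)\setminus B_{2^jl}}\le2^{-j}n+o(n)$. As $j$ is arbitrary, the claim follows. It contradicts \eqref{eq:ergodic}.

So $l=0$. By (B) the set $B_0$ is almost invariant, whence $\card{B_0}\sim n$. By (A), $x$ has a representative which does not increase rows. As $x$ commutes with the maps in (c), we may also delete all entries between distinct strips of width $N/J$. The result lies in $R_{\le\lceil N/J\rceil}$.

\step{Step~2: Each non-zero $x\in\calE$ lies in $\lambda t^w+R_{\le w-1}$ for some $w=o(N)$ and $\lambda\in k^\times$.} Write $B^w$ for $B(\tau)$ with $\tau(\omega)=\omega+w$. Since $x$ is invertible, there is a least $w$ with $\card{B^w}\geq n/2$. Step~1 gives $w\le\lceil N/J\rceil$. It also gives a representative $y$ of $x^{-1}$ with $\ld(yv)\le\ld(v)+\lceil N/J\rceil$. If $w<-\lceil N/J\rceil$, then $yx$ lowers the leading point of every witness, so $\rk(yx-1)\geq n/2$, which is false. Hence $w=o(N)$.

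By (B) and \eqref{eq:shift}, both $B^w$ and $B^{w-1}$ are almost invariant. So $\card{B^w}\sim n$ and $\card{B^{w-1}}=o(n)$, and therefore $x\in R_{\le w}\setminus R_{\le w-1}$. Take the representative $x'$ from (A), and let $\lambda(\omega)$ be the coefficient of $v_{\omega+w}$ in $x'v_\omega$ (zero if $\omega+w\notin\Omega$). For $\omega$ as in \eqref{eq:shift},
$$
(x'\psi-\psi x')v_\omega=\bigl(\lambda(\psi\omega)-\lambda(\omega)\bigr)v_{\psi(\omega)+w}+\text{lower terms}.
$$
Since $x'\psi-\psi x'$ has rank $o(n)$, we get $\lambda(\psi\omega)=\lambda(\omega)$ with $o(n)$ exceptions. So every union of level sets of $\lambda$ is almost invariant. By \eqref{eq:ergodic}, one level set has $n-o(n)$ points. Its value $\lambda$ is as required. It is non-zero because $x\notin R_{\le w-1}$.

\step{Step~3: Use of the equation.} Now let $x$ be as in the lemma, and write $x=\lambda t^w+y$ as in Step~2. Then $y\in\calE$. Suppose that $y\neq0$. Then $y\in\lambda't^{w'}+R_{\le w'-1}$ with $\lambda'\neq0$, $w'=o(N)$, and $w'<w$. On each strip of width $N/r$ the map $\beta$ is increasing, and it multiplies differences within a row by $r$. As $y$ preserves these strips, we get $\beta y\beta^{-1}\in R_{\le rw'}$, after discarding the $o(n)$ basis vectors within $\card{w'}$ of the edge of a strip. Put $w''\coloneqq(r-1)w+w'$, so that $rw'<w''<rw$. Modulo $R_{\le w''-1}$, the equation $\beta x\beta^{-1}=x^r$ reads
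$$
\lambda t^{rw}\equiv\lambda^rt^{rw}+r\lambda^{r-1}\lambda't^{w''}.
$$
This forces $\lambda^r=\lambda$ and then $r\lambda^{r-1}\lambda'=0$, which is impossible. So $y=0$, and the equation gives $\lambda^{r-1}=1$.
\end{proof}

Now let $V^0=V_i^0$ be spaces of type $X$ of constant dimension $c$, each with an isometry $z$ of order $r$ without non-zero fixed vectors. Let $V\coloneqq k_i^\Omega\otimes V^0$ be the orthogonal sum of $n$ copies of $V^0$, and let $G$ be the metric ultraproduct of the groups $H(V)$. Let $T\le G$ be the internal subgroup of all $\lambda t^w\otimes1$, where $w$ is now an \emph{arbitrary} sequence of integers, $\lambda\in Z$, and $\lambda^{r-1}=1$.

\begin{lemma}\label{lem:internal}
If $\theta$ is an isomorphism from $G$ onto a metric ultraproduct $G'$ of classical groups of unbounded dimension, and $\theta$ is bi-Lipschitz for $\ell_{\rk}$, then $\theta(T)$ is internal.
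\end{lemma}

\begin{proof}
We first choose countably many elements of $G$. For each $\psi\in\calS$ take a permutation of $\Omega$ which extends $\psi$ and commutes with $t$. Take also the element which acts as $z$ on the copies of $V^0$ indexed by $\dom\psi$, and trivially on the others. Then $\psi\otimes1$ is a polynomial in these two elements. Next group the rows in tens, ignoring at most nine rows. This makes $V$ a sum of copies of $k_i^{10}\otimes V^0$. By absolute irreducibility, there are $100c^2$ isometries of $k_i^{10}\otimes V^0$ which span its endomorphism algebra. Let them act diagonally. They commute with $t$, and their span contains $1\otimes\End(V^0)$.

An element commuting with all chosen elements $g$ lies in $\calE\otimes1$. Enumerate the words $xgx^{-1}g^{-1}$ and $\beta x\beta^{-1}x^{-r}$ as $u_1(x),u_2(x),\dots$, and put
$$
\Sigma_J\coloneqq\{x\in G\mid\ell_{\rk}(u_j(x))\le1/J\text{ for all }j\le J\}.
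$$
By Lemma~\ref{lem:solutions}, $\bigcap_J\Sigma_J\subseteq T$. Given $\eta>0$, it follows that some $\Sigma_J$ lies in the $\eta$-neighborhood of $T$. Otherwise a diagonal choice of representatives would give a point of $\bigcap_J\Sigma_J$ at distance at least $\eta$ from the internal set $T$. Such a choice is possible because $n_i\to_\calU\infty$. On the other hand, the domain of each $\psi\in\calS$ meets every row in an interval, so $\ell_{\rk}(u_j(t^w))\le2\lim_\calU\card w/N$. Hence, for every $J'$, finitely many $T$-translates of $\Sigma_{J'}$ cover $T$.

Apply $\theta$ to the constants in $u_1,\dots,u_J$ and choose representatives. Require in each coordinate that the resulting words have norm at most a small $\eta'>0$. This defines an internal set $Y\subseteq G'$, and $\theta(\Sigma_{J'})\subseteq Y\subseteq\theta(\Sigma_J)$ for suitable $\eta'$ and $J'$. So a finite union of translates of $Y$ contains $\theta(T)$ and lies within distance $O(\eta)$ of it. Thus the closed set $\theta(T)$ is a limit of internal sets in the Hausdorff metric. The internal sets form the metric ultraproduct of the spaces of non-empty subsets of the factors, which is complete, and they are closed. Hence $\theta(T)$ is internal.
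\end{proof}

\section{Distinction of the types and the dimensions}\label{sec:distinction}

\subsection{Representations of Heisenberg groups by isometries}\label{subsec:heis}

Fix a prime $r\neq\chr K$. Consider pairs $(V^0,z)$ of a non-zero space of type $X$ over $k_i$ and an isometry of order $r$ without non-zero fixed vectors. All orthogonally indecomposable pairs have the same dimension $c$, by the standard description of semisimple isometries. For $r=2$ we have $z=-1$, so $c=2$ if $X=\Sp$ and $c=1$ otherwise. For odd $r$, the irreducible factors of $1+t+\cdots+t^{r-1}$ over $k_i$ have a common degree $d$, and either all or none of them are self-dual. Then $c=d$ if $X=\GL$ or the factors are self-dual, and $c=2d$ otherwise. These data depend only on $X$, $r$, and the order of $q_i$ modulo $r$. This order is $[K(\zeta):K]$ for a primitive $r$th root of unity $\zeta$. So we may write $c=c(X,K,r)$.

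Let a Heisenberg $r$-group $E=PQ\langle z\rangle$ act by isometries on a space $V$ of type $X$, with $z$ fixing no non-zero vector. Let $V^0$ be the fixed space of $Q$. Over the algebraic closure, $P$ permutes freely the characters of $Q\times\langle z\rangle$ which are non-trivial on $z$. Each orbit contains exactly one character which is trivial on $Q$. Hence
\begin{equation}\label{eq:induced}
V=\bigoplus_{g\in P}gV^0=k_i^P\otimes V^0.
\end{equation}
The sum is orthogonal. Indeed, for $g\neq1$ some element of $Q$ acts as $z$ on $gV^0$, so $V^0$ is orthogonal to $(1-z)gV^0=gV^0$. The commutant of $E$ consists of the maps $1\otimes y$ with $y\in\End(V^0)$ commuting with $z$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\theta\colon\ol G_1\to\ol G_2$ be an isomorphism. Part (i) is contained in Corollary~\ref{cor:field}. Fix a prime $r\neq\chr K_1$ and put $c_j\coloneqq c(X_j,K_j,r)$. Write $n^{(j)}$ for the dimension sequence of $G_j$.

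\step{Step~1: Passing to a corner.} Take an indecomposable pair $(V^0,z)$ of type $X_1$. Let $m=m_i$ be maximal with $c_1r^{2m}\le n^{(1)}/4$, and put $L\coloneqq\finfield_{r^m}$. The natural module contains a non-degenerate subspace isometric to $V\coloneqq k_i^{L\times L}\otimes V^0$. Let $e$ be the projection onto it, so that $0<\norm e\le1/4$.

By Lemma~\ref{lem:corners}, $\theta$ maps $\ol G_{1,e}$ onto $\ol G_{2,e'}$, where $\norm{e'}=\norm e$. These corner subgroups meet the centers trivially, and $\ell_{\rm pr}=\ell_{\rk}$ on them. So we get a bi-Lipschitz isomorphism
$$
\theta\colon G\coloneqq G_{1,e}\to G'\coloneqq G_{2,e'}
$$
which matches corner subgroups with corner subgroups. Here $G$ is the metric ultraproduct of the groups $H(V)$, and $G'$ is that of groups $H(V')$ of type $X_2$. Let $R$ and $R'$ be the associated rings. We have
\begin{equation}\label{eq:dims}
c_1r^{2m}\sim\norm e\,n^{(1)}\qquad\text{and}\qquad\dim V'\sim\norm e\,n^{(2)}.
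\end{equation}

\step{Step~2: A Heisenberg group with internal image.} Let $P_i\le H(V)$ be the group of translations of $L\times L$. Let $Q_i$ consist of the maps which act as $z^{\tr(\xi\cdot\omega)}$ on the copy of $V^0$ indexed by $\omega$, where $\xi\in L\times L$ and $\tr\colon L\to\finfield_r$ is the trace. Then $E_i\coloneqq P_iQ_i\langle1\otimes z\rangle$ is a Heisenberg $r$-group. Its non-trivial elements have norm at least $1/2$. So the resulting subgroups $P,Q,E$ of $G$ are the algebraic ultraproducts of the $P_i,Q_i,E_i$. The two coordinates of $L\times L$ give decompositions $P=P^1\times P^2$ and $Q=Q^1\times Q^2$, whose factors are interchanged by the flip of $L\times L$.

Put $N\coloneqq r^m-1$. Identify $L^\times\times L^\times$ with $\Omega$ in such a way that $t$ multiplies the second coordinate by a generator of $L^\times$. Only $o(N^2)$ points of $L\times L$ are lost, so Lemma~\ref{lem:internal} applies and $\theta(T)$ is internal. Each of $P^2\setminus\{1\}$ and $Q^2\setminus\{1\}$ is a single orbit under conjugation by $T$. So $\theta(P^2)$ and $\theta(Q^2)$ are internal. Conjugates and products of internal sets are internal. Hence so are $\theta(P^1)$, $\theta(Q^1)$, $\theta(P)$, $\theta(Q)$, and $\theta(E)$.

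\step{Step~3: The image is an approximate representation.} From now on, coordinates of primed objects refer to $\calU_2$. Distinct elements of $\theta(E)$ have distance at least some $\eta>0$. In each of the sets which define $\theta(E)$, choose a maximal $\eta/2$-separated subset $E_i'$. The algebraic ultraproduct of the $E_i'$ maps bijectively onto $\theta(E)$. Internal subsets of $\theta(E)$ correspond to ultraproducts of subsets of the $E'_i$.

Define the product of $g,h\in E_i'$ to be a point of $E_i'$ nearest to the matrix product $gh$. Its distance to $gh$ tends to zero uniformly, as one sees by choosing a worst pair in each coordinate. By \L o\'s's theorem, $E_i'$ with this product is a Heisenberg $r$-group $P_i'Q_i'\langle z_i'\rangle$, where $P_i'$, $Q_i'$, $z_i'$ represent $\theta(P)$, $\theta(Q)$, and $z'\coloneqq\theta(1\otimes z)$. The group $P_i'$ is a direct product of two subgroups, and the image of the flip induces a bijection between them. So $\card{P_i'}=r^{2m'}$ for integers $m'=m_i'$.

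The projection $e_0'\coloneqq1-\frac1r\sum_{j=0}^{r-1}z'^j$ of $R'$ satisfies $z'\in G'_{e_0'}$. But $1\otimes z$ lies in no proper corner subgroup of $G$. Hence $e_0'=1$. Thus the inclusion $E_i'\to\GL(V')$ satisfies the hypotheses of Theorem~\ref{thm:stability} with $s=o(\dim V')$.

\step{Step~4: The image is a true representation by isometries.} By Theorem~\ref{thm:stability}, after adding $o(\dim V')$ dimensions we may replace this inclusion by a representation. Extend the form by zero, and regard it as a map from the space to its conjugate dual. By Lemma~\ref{lem:median}(ii), it is within rank $o(\dim V')$ of an invariant form. Restrict to the image of $1-z_i'$, and then perform the three restrictions from the proof of Lemma~\ref{lem:tensor}, using an invariant complement in the last one. All these subspaces are invariant and have codimension $o(\dim V')$. None of these changes affects $R'$, its involution, or $\theta(E)$.

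So we may assume that $E_i'$ acts by isometries on the space $V'$ of type $X_2$, and that $z_i'$ fixes no non-zero vector. By \eqref{eq:induced}, $V'=k_i^{P_i'}\otimes W^0$ for a pair $(W^0,z_i')$ of type $X_2$.

\step{Step~5: We have $\dim W^0=c_2$.} Otherwise $W^0$ is an orthogonal sum of at least two indecomposable pairs, all of the same dimension. Collecting between one third and two thirds of them gives a projection $e_0'\neq0,1$ of $R'$ which commutes with $\theta(E)$. Then $\theta(E)$ normalizes $G'_{e_0'}$. So $E$ normalizes $G_{e_0}$ for a projection $e_0\neq0,1$ of $R$, that is, $E$ commutes with $e_0$. By Corollary~\ref{cor:commutant} and Subsection~\ref{subsec:heis}, $e_0$ is represented by maps $1\otimes y_i$ with $y_i$ commuting with $z$. As $\dim V^0$ is constant, $y_i$ is itself a projection different from $0$ and $1$. This contradicts the indecomposability of $(V^0,z)$.

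\step{Determining the type.} By Corollary~\ref{cor:field} and symmetry, we only have to exclude that $X_1=\GO$ and $X_2=\Sp$ with $\chr K_1\neq2$. Take $r=2$. Then $\dim V^0=1$, so the centralizer of $E$ in $G$ is $\{\pm1\}$ by Corollary~\ref{cor:commutant}. But $W^0$ is a symplectic plane on which $z_i'=-1$. So the centralizer of $\theta(E)$ in $G'$ contains $\Sp_2(K_2)$. This contradiction proves (ii).

\step{Determining $\nu_r$.} Let $r\neq\chr K_1$ be arbitrary again. By (i), (ii), and Remark~\ref{rmk:char2}, we have $c_1=c_2\eqqcolon c$. By Step~5, $\dim V'=cr^{2m'}$. Now \eqref{eq:dims} gives
$$
\nu_r(G_1)=\log_r(c/\norm e)+2\ints=\nu_r(G_2).
$$
This proves (iii).\qed

\begin{proof}[Proof of Corollary~\ref{cor:many}]
If $\lambda$ and $\lambda'$ give isomorphic groups, then $\lambda/\lambda'$ is an integer power of $r^2$ for every prime $r\neq\chr K$, by Theorem~\ref{thm:main}(iii). Using two such primes, we get $\lambda=\lambda'$.
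\end{proof}

\begin{remark}
Theorem~\ref{thm:main} decides exactly which types and which fields can occur in two isomorphic ultraproducts. For a fixed type and field it gives only necessary conditions on the dimensions. We do not claim that $X$, $K$, and the numbers $\nu_r$ form a complete set of invariants.
\end{remark}

\end{document}
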